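\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

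\title[Standing waves at the Dirac point]{Weakly localized standing waves at the Dirac point of a honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct standing waves of the cubic Gross--Pitaevskii equation with a honeycomb potential whose frequency is exactly the energy of the Dirac point. No spectral gap is opened. For each sign of the nonlinearity we exhibit deep lattices carrying a solution which is, to leading order, a modulation of Bloch waves by a zero mode of the massless cubic Dirac equation. It decays like $|x|^{-1}$ and is not square-integrable. The same lattices carry ground states for both signs. For a general honeycomb semimetal we identify an explicit obstruction to the approximation by zero modes, and we show that a quintic term removes it at exactly one critical coupling.
\end{abstract}

\maketitle

\tableofcontents

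\section{Introduction}
Light in a photonic honeycomb lattice, or a condensate in an optical one, is commonly described by the Gross--Pitaevskii equation
\be\label{gp}
i\partial_t v=Hv+\kappa|v|^2v,\qquad H=-\Delta+V(x),\qquad x\in\R^2,\quad\kappa\neq0 .
\ee
The dispersion bands of $H$ generically meet at conical points \cite{FW12}. Wave packets concentrated at such a \emph{Dirac point} follow a massless Dirac equation for long but finite times \cite{FW14}, with a cubic term in the case of \eqref{gp} \cite{FWw,AS}. Borrelli \cite{Bo} showed that this effective equation has stationary solutions, or \emph{zero modes}, which decay like $|x|^{-1}$. He proposed to use them to approximate stationary solutions of \eqref{gp}, and he named the obstacle: the Dirac energy does not lie in a gap.

The existing constructions avoid this situation. Bifurcation results such as \cite{IW,DPS} take the frequency in a gap. The recent construction of Dirac solitons in \cite{BDDT} is one-dimensional and starts by opening a gap. Variational methods reach the edge of the spectrum \cite{BD,WZ}, and also the interior of a band when the Fermi surface is regular and the nonlinearity has higher degree \cite{Ma}. Solitons at the Dirac frequency of \eqref{gp} were computed numerically in \cite{Xie}, but we know of no proof that they exist. In this paper we prove their existence, and we carry out the approximation proposed in \cite{Bo}.

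We identify $\R^2$ with $\C$ and write $\partial,\bar\partial$ for the Wirtinger derivatives. Let $\omega=e^{2\pi i/3}$ and let $\Lambda$ be the lattice generated by $\omega-1$ and $\bar\omega-1$. Its cell $Y$ has area $3\sqrt3/2$. The honeycomb $\bH$ is the union of $\bH_1=\Lambda$ and $\bH_2=1+\Lambda$, and $\mathbf C=-1+\Lambda$ is the set of centres of its hexagons. The point $K=-4\pi i/(3\sqrt3)$ is a vertex of the Brillouin zone, and $e^{iK\cdot\omega^j}=\omega^{-j}$.

Let $V$ be smooth, real, $\Lambda$-periodic and invariant under $x\mapsto\omega x$, $x\mapsto\bar x$ and $x\mapsto 1-x$. We call $V$ a \emph{honeycomb semimetal} at the energy $\mu_*$ if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item $\mu_*$ is an eigenvalue of $H$ on $k$-pseudoperiodic functions only for $k\in\pm K+\Lambda^*$.
\item For $k=K$ the eigenspace is spanned by $\Phi_1$ and $\Phi_2(x)=\pm\overline{\Phi_1(1-x)}$, where
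$$\Phi_1(\omega x)=\Phi_1(x)=\overline{\Phi_1(\bar x)},\qquad\fint|\Phi_1|^2=1,\qquad\nu:=-2\fint\overline{\Phi_1}\,\bar\partial\Phi_2\neq0 .$$
\end{enumerate}
Here $\fint$ is the mean value. Condition (S2) describes a Dirac point in the sense of \cite{FW12}, with the origin placed at a vertex of $\bH$. The number $\nu$ is real, and $|\nu|$ is the slope of the cones. We fix the sign of $\Phi_2$ so that $\nu\kappa<0$, and we put $\sigma=\operatorname{sgn}\nu$. Thus $\sigma=1$ in the focusing case. The function $v=e^{-i\mu_*t}\sqrt{-\nu/\kappa}\,u(x)$ solves \eqref{gp} if and only if
\be\label{stat}
Lu=|u|^2u,\qquad L:=\nu^{-1}(H-\mu_*).
\ee
A \emph{ground state} is a solution which minimizes the action $\frac14\int|u|^4$ among all nonzero complex solutions in $L^4(\R^2)$. We call a function \emph{symmetric} if it is real and invariant under $x\mapsto\omega x$ and $x\mapsto\bar x$.

We look for real solutions, built on the Bloch waves
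$$w_\psi=\sqrt2\,\Re(\psi_1\Phi_1+\psi_2\Phi_2),\qquad\psi\in\C^2 .$$
The effective equation for the amplitudes is
\be\label{dirac}
\cD\psi=\nabla G(\psi),\qquad\cD\psi=\begin{pmatrix}2\partial\psi_2\\-2\bar\partial\psi_1\end{pmatrix},\qquad G(\psi)=\frac{\beta_1}4\big(|\psi_1|^4+|\psi_2|^4\big)+\beta_2|\psi_1\psi_2|^2,
\ee
with $\beta_1=\frac32\fint|\Phi_1|^4$ and $\beta_2=\frac32\fint|\Phi_1\Phi_2|^2\leq\beta_1$. The factor $\frac32$ comes from taking real parts. A direct computation shows that
\be\label{bubble}
\Psi(X)=\left(\frac{2}{\beta_1(1+|X|^4)+4\beta_2|X|^2}\right)^{1/2}\begin{pmatrix}1\\X\end{pmatrix}
\ee
solves \eqref{dirac}. Up to a constant unitary change of the spinor, it is the zero mode of \cite{Bo}. We set
$$W(X,y)=w_{\Psi(X)}(y),\qquad U_\eps(x)=\sqrt\eps\,W(\eps x,x),\qquad\fm=\int\!\!\fint W^4,$$
and we measure errors in the norm
$$\|u\|_\eps=\eps^{1/6}\|u\|_{L^3}+\eps^{-1/2}\|u\|_{L^\infty},$$
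in which $U_\eps$ has size of order one as $\eps\to0$. The Green kernel of $\cD$ is $\Gamma(x)c=\frac1{2\pi}(-c_2/x,\,c_1/\bar x)$. All our solutions satisfy, for some $c_u\in\C^2$,
\be\label{tail}
u(x)=w_{\Gamma(x)c_u}(x)+O\big(|x|^{-2}\log|x|\big),\qquad|x|\to\infty .
\ee

Let $V_0\leq0$ be smooth, radial and supported in $\{|x|<1/100\}$, with a unique and nondegenerate minimum at $0$. We consider the potentials
$$V_\lambda^+=\lambda^2\sum_{n\in\bH}V_0(\cdot-n),\qquad V^-_\lambda=V_\lambda^++(\lambda^2+s_\lambda)\sum_{n\in\mathbf C}V_0(\cdot-n),$$
where $s_\lambda>0$ is the exponentially small number defined in \eqref{parameters}. The first is the usual strong binding model of graphene \cite{FLW}. The second has an extra, slightly deeper well in each hexagon.

\begin{thm}\label{main}
For all large $\lambda$, each of the potentials $V_\lambda^\pm$ is a honeycomb semimetal at some energy $\mu_*$, and the following hold.
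\begin{enumerate}[label=(\roman*)]
\item Let $V=V^-_\lambda$ if $\kappa<0$, and $V=V_\lambda^+$ if $\kappa>0$. Then \eqref{stat} has a smooth symmetric solution $u$ such that
$$\|u-U_\eps\|_\eps\leq\sqrt\eps\,\|U_\eps\|_\eps\qquad\text{for some }0<\eps<e^{-c\lambda},$$
where $c>0$ depends only on $V_0$. It satisfies \eqref{tail} with $c_u\neq0$. In particular $u\in L^p(\R^2)$ for all $p>2$, but $u\notin L^2(\R^2)$.
\item For both potentials and both signs of $\kappa$, equation \eqref{stat} has a smooth real ground state. It satisfies \eqref{tail}, and $\int u^4\leq(9/\pi^2+o(1))\,\fm$ as $\lambda\to\infty$.
\end{enumerate}
\end{thm}

Equation \eqref{dirac} is scale invariant, while \eqref{stat} is not. The scale $\eps$ is therefore selected by the corrections to the Dirac approximation, and the first of these can be computed for every semimetal. Let $S$ be the inverse of $L$, acting on $3\Lambda$-periodic functions orthogonal to its kernel, extended by zero on the kernel. Define
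\be\label{a}
\fa=\int\!\!\fint N\,SN-\frac1\nu\int|\nabla\Psi|^2,\qquad N=W^3+\frac2\nu\nabla_X\cdot\nabla_yW,\qquad\fb=\int\!\!\fint W^6 ,
\ee
where $S$ acts in the variable $y$. Reversing the sign of $\kappa$ changes the signs of $\nu$ and $S$ and replaces $W(X,y)$ by $W(-X,y)$. Hence it turns $\fa$ into $-\fa$.

\begin{thm}\label{general}
Let $V$ be any honeycomb semimetal, and put $\gamma_*=-3\fa/\fb$.
\begin{enumerate}[label=(\roman*)]
\item If $\fa>0$, then \eqref{stat} has a smooth real ground state, which satisfies \eqref{tail}. So if $\fa\neq0$, a ground state exists for at least one sign of $\kappa$.
\item For every small $\eps>0$ there is $\gamma=\gamma_*+O(\sqrt\eps)$ such that
\be\label{quintic}
Lu=u^3+\gamma u^5
\ee
has a smooth symmetric solution with $\|u-U_\eps\|_\eps=O(\eps^{3/4})$. It satisfies \eqref{tail} with $c_u\neq0$.
\item Conversely, let $u_n$ be symmetric solutions of \eqref{quintic} with bounded couplings $\gamma_n$, and suppose that $\|u_n-U_{\eps_n}\|_{\eps_n}\to0$ for some $\eps_n\to0$. Then $\gamma_n\to\gamma_*$.
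\end{enumerate}
\end{thm}

\begin{remark}
By (iii), if $\fa\neq0$ and the potential is fixed, the cubic equation has no family of symmetric solutions asymptotic to $U_\eps$ as $\eps\to0$. We shall see that $\fa\neq0$ for $V_\lambda^\pm$. This is why $\eps$ is tied to $\lambda$ in Theorem \ref{main}. For the usual lattice $V_\lambda^+$ in the focusing case we find $\gamma_*<0$, which corresponds to a saturating nonlinearity.
\end{remark}

\begin{remark}
The action of the solution in Theorem \ref{main}(i) is, roughly, a critical value of $\eps\mapsto\frac14\fm-\frac12\fa\eps-b\eps^2$. In a deep lattice $\fa$ is exponentially small, because it vanishes for the nearest neighbour model, while $b$ is positive and at least a negative power of $\lambda$. A critical point appears when $\fa<0$, and the extra wells in $V_\lambda^-$ serve to reverse the sign of $\fa$. Part (ii) compares the zero mode with a test function carried by four sites. The comparison comes down to the inequality $\pi>3$.
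\end{remark}

\begin{remark}
We do not treat potentials violating (S1), nor the stability of the solutions. We also do not know whether $c_u\neq0$ for the ground states.
\end{remark}

Section \ref{green} compares the Green function of $L$ with that of $\cD$, and Section \ref{limit} collects the properties of \eqref{dirac} that we need. Section \ref{ground} gives a compactness criterion of Brezis--Nirenberg type \cite{BN} for the dual functional, and proves \eqref{tail}. Theorem \ref{general} is proved in Section \ref{reduction}, and Theorem \ref{main} in Section \ref{deep}.

\section{The Green function at the Dirac energy}\label{green}
Since $3K\in\Lambda^*$, the $\Phi_j$ are functions on $\T=\R^2/3\Lambda$, which we endow with its probability measure. Let $\Omega$ be the hexagonal cell of $3\Lambda$ centred at $0$, and let $\Omega_n=n+\Omega$ for $n\in3\Lambda$. The operator
$$L(k)=e^{-ik\cdot x}Le^{ik\cdot x}=L+L_1(k)+|k|^2/\nu,\qquad L_1(k)=-2i\nu^{-1}k\cdot\nabla,$$
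is invertible on $L^2(\T)$ unless $k\in(3\Lambda)^*$. The kernel of $L(0)$ is spanned by the $w_\psi$. Let $P$ be the orthogonal projection onto it.

It follows from (S2) that $\Phi_2(\omega x)=\bar\omega\Phi_2(x)$ and $\Phi_2(\bar x)=\overline{\Phi_2(x)}$. A joint eigenfunction of the translations and the rotation has zero mean unless it is invariant. This shows that $\psi\mapsto w_\psi$ is an isometry on $\C^2=\R^4$, which we use as an identification, and that
\be\label{projections}
P\big(-2\nabla_X\cdot\nabla_y\,w_{\psi(X)}\big)=\nu\,\cD\psi,\qquad\frac14\fint w_\psi^4=G(\psi),\qquad P(w_\psi^3)=\nabla G(\psi).
\ee
Thus $PL_1(k)P=\cD(k)$, the symbol of $\cD$, and $\cD(k)^2=|k|^2$.

We recall the Feshbach--Schur formula. Let $\mathsf H$ be self-adjoint, and let $J$ be an injective map from a finite-dimensional space into its domain. Suppose that the compression of $\mathsf H$ to $(\operatorname{ran}J)^\perp$ has an inverse $\cE$, extended by zero. Put $r=\mathsf HJ$ and $h=J^*r-r^*\cE r$. Then
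\be\label{schur}
\ker\mathsf H=(J-\cE r)\ker h,\qquad\mathsf H^{-1}=\cE+(J-\cE r)h^{-1}(J-\cE r)^*\quad\text{if $h$ is invertible.}
\ee
Take $\mathsf H=L(k)$, with $k$ small, and let $J$ be the inclusion of $\ker L(0)$. Then $\cE$, $r$ and $h$ are smooth in $k$, with $\cE=S+O(|k|)$ and $h=\cD(k)+|k|^2/\nu-PL_1SL_1P+O(|k|^3)$. Hence
\be\label{expansion}
L(k)^{-1}=\cD(k)^{-1}P+\Theta(k)^*S\,\Theta(k)-\nu^{-1}P+O(|k|),\qquad\Theta(k)=1-L_1(k)\cD(k)^{-1}P .
\ee

Fix an even function $0\leq\chi\in C_c^\infty(\R^2)$ whose $(3\Lambda)^*$-translates add up to $1$ and whose support contains no point of $(3\Lambda)^*$ other than $0$. By \eqref{schur} and the embedding $W^{2,4/3}(\T)\subset L^\infty(\T)$, there is $A\geq2$ such that
\be\label{size}
\|\Phi_j\|_{L^\infty}\leq A,\qquad\big\|\nabla_k^l\big(L(k)^{-1}-\cD(k)^{-1}P\big)\big\|_{L^{4/3}\to L^\infty}\leq A|k|^{-l}
\ee
for $l\leq3$ and $0\neq k\in\operatorname{supp}\chi$. \emph{From now on the constants in $\lesssim$ and $O(\cdot)$ are bounded by a fixed power of $A$.} We write $O_V(\cdot)$ when they may depend on $V$ in any way.

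Define the inverse of $L$, initially on compactly supported functions, by
\be\label{R}
Rf(x)=\frac{|\Omega|}{(2\pi)^2}\int\chi(k)e^{ik\cdot x}\big(L(k)^{-1}\tilde f(k)\big)(x)\,dk,\qquad\tilde f(k,y)=\sum_{n\in3\Lambda}e^{-ik\cdot(y+n)}f(y+n).
\ee
We compare it with the operator $\cR=\cD^{-1}P$, which acts on functions of $(X,y)\in\R^2\times\T$ by projection in $y$ and convolution with $\Gamma$ in $X$. To do so we use the unfolding operator of \cite{CDG}: $\cU_\eps f(X,y)=f(y')$, where $y'$ is the representative of $y$ in the cell $\Omega_n$ containing $X/\eps$. It preserves products, and $\|\cU_\eps f\|_{L^p}=\eps^{2/p}\|f\|_{L^p}$. The next lemma is a conical counterpart of the band edge asymptotics in \cite{KR}.

\begin{lemma}\label{kernel}
If $f$ is supported in $\Omega_n$ and $X\in\Omega_m$, then
\be\label{kernelbound}
|\cU_1Rf-\cR\,\cU_1f|(X,y)\lesssim\langle m-n\rangle^{-2}\|f\|_{L^{4/3}},\qquad|Rf(X)|\lesssim\langle m-n\rangle^{-1}\|f\|_{L^{4/3}} .
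\ee
The operator $\cU_1R-\cR\,\cU_1$ maps $L^p$ to $L^q$ with norm $O(1)$ for any fixed $4/3\leq p<q\leq\infty$. The operator $R$ is symmetric and maps $L^{4/3}$ to $L^4\cap L^\infty$. For $f\in L^{4/3}$, $Rf$ is the only solution of $Lu=f$ in $L^4$.
\end{lemma}
\begin{proof}
For $x\in\Omega_m$ the integrand in \eqref{R} is $e^{ik\cdot(m-n)}\chi(k)a(k)$, where
$$a(k)=e^{ik\cdot(x-m)}\Big(L(k)^{-1}\big(e^{-ik\cdot(\,\cdot\,-n)}f\big)\Big)(x)$$
and functions on $\Omega_n$ are regarded as functions on $\T$. By \eqref{size}, the difference $b(k)=a(k)-(\cD(k)^{-1}Pf)(x)$ satisfies $|\nabla^lb|\lesssim|k|^{-l}\|f\|_{L^{4/3}}$ for $l\leq3$. A dyadic decomposition and three integrations by parts bound its contribution by $O(\langle m-n\rangle^{-2})\|f\|_{L^{4/3}}$. The remaining term is $|\Omega|(\Gamma*\check\chi)(m-n)Pf$, evaluated at $x$. It differs from $\cR\,\cU_1f=\int_{\Omega_n}\Gamma(X-X')\,dX'\,Pf$ by an error of the same size. This proves \eqref{kernelbound}. The mapping properties follow from the discrete Young and Hardy--Littlewood--Sobolev inequalities. The symmetry and the identity $LRf=f$ follow from \eqref{R}.

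Finally let $u\in L^4$ and $Lu=0$. For $\varphi\in C_c^\infty$, both $R\varphi$ and $\nabla R\varphi$ are bounded by $C\langle x\rangle^{-1}$. Testing against $R\varphi$, cut off at radius $\ell$, gives $|\langle u,\varphi\rangle|\leq C\ell^{-2}\ell^{3/2}\|u\|_{L^4}$. Hence $u=0$.
\end{proof}

Put $\cX=(L^3\cap L^\infty)(\R^2\times\T)$ and $u^\sharp=\eps^{-1/2}\cU_\eps u$ for $0<\eps\leq1$. Then $\|u\|_\eps=\|u^\sharp\|_\cX$, and $\int u_1u_2u_3u_4=\int\!\fint u_1^\sharp u_2^\sharp u_3^\sharp u_4^\sharp$. By scaling, Lemma \ref{kernel} gives
$$\|\eps\,\cU_\eps Rf-\cR\,\cU_\eps f\|_{L^q}\lesssim\eps^{1+2/q-2/p}\|\cU_\eps f\|_{L^p}.$$
We take $(p,q)=(24/11,3)$ and $(8,\infty)$. Since $\cR$ maps $L^1\cap L^\infty$ to $\cX$, we obtain
\be\label{trilinear}
\big\|(R(u_1u_2u_3))^\sharp-\cR(u_1^\sharp u_2^\sharp u_3^\sharp)\big\|_\cX\lesssim\eps^{3/4}\prod_j\|u_j\|_\eps,\qquad\|R(u_1u_2u_3)\|_\eps\lesssim\prod_j\|u_j\|_\eps .
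\ee

We also need exact expansions. Call \emph{profile} a finite sum $F=\sum_jF_j(X)f_j(y)$, with $f_j$ bounded on $\T$ and $|\nabla^lF_j|\lesssim\langle X\rangle^{-3-l}$ for each $l$. Its Fourier transform $\hat F(\xi,y)$ in $X$ is bounded and rapidly decreasing. Let $F_\eps(x)=F(\eps x,x)$. Poisson's formula gives
$$\tilde F_\eps(k,y)=\frac1{\eps^2|\Omega|}\sum_{\ell\in(3\Lambda)^*}e^{i\ell\cdot y}\hat F\big((k+\ell)/\eps,y\big).$$
On $\operatorname{supp}\chi$ the terms with $\ell\neq0$ are smaller than any power of $\eps$. So for two profiles $F$ and $E$,
\be\label{poisson}
\begin{split}
\eps^2\int F_\eps&=\int\!\!\fint F+O(\eps^3),\\
\eps^3\langle F_\eps,RE_\eps\rangle&=\eps\int\chi(\eps\xi)\big\langle\hat F(\xi),L(\eps\xi)^{-1}\hat E(\xi)\big\rangle_{L^2(\T)}\frac{d\xi}{(2\pi)^2}+O(\eps^3).
\end{split}
\ee

\section{The limit equation}\label{limit}
For a bounded symmetric operator $\mathcal T:L^{4/3}\to L^4$ between spaces of real functions, put
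$$\mathcal S(\mathcal T)=\sup\big\{\langle f,\mathcal Tf\rangle:\|f\|_{L^{4/3}}=1\big\}.$$

\begin{lemma}\label{abstract}
Suppose that $\mathcal S=\mathcal S(\mathcal T)>0$. Every nonzero solution of $u=\mathcal Tu^3$ has $\int u^4\geq\mathcal S^{-2}$. There is a sequence with $\int u_n^4=\mathcal S^{-2}$ and $u_n-\mathcal Tu_n^3\to0$ in $L^4$. If for such a sequence $\mathcal Tu_n^3\to u\neq0$ almost everywhere, then $u=\mathcal Tu^3$ and $\int u^4=\mathcal S^{-2}$.
\end{lemma}
\begin{proof}
For the first claim take $f=u^3$. Ekeland's principle gives unit vectors $f_n$ with $\mathcal Tf_n-\mathcal Sf_n^{1/3}\to0$ in $L^4$, and we set $u_n=\mathcal S^{-1/2}f_n^{1/3}$. In the last claim, a subsequence of $u_n$ tends to $u$ almost everywhere. Hence $u_n\rightharpoonup u$ and $u_n^3\rightharpoonup u^3$, so $u=\mathcal Tu^3$. Fatou's lemma and the first claim give the value of $\int u^4$.
\end{proof}

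By \eqref{projections}, the solutions of $u=\cR u^3$ are the functions $w_\psi$ with $\psi\in L^4$ solving \eqref{dirac}. In particular $W=\cR W^3$. We now show that $W$ has the least action. For $\beta_1=2\beta_2$ this is known; see \cite{BMW,Xu} and the references there. For $\beta_2=0$ it amounts to the sharp inequality for the Cauchy transform obtained by Seo \cite{Seo}, also through the area formula for a rational map. We need all $0\leq\beta_2\leq\beta_1$, so we give a proof. It follows Hopf's argument for spheres of constant mean curvature \cite{Ho}.

\begin{prop}\label{sharp}
We have $\mathcal S(\cR)=\fm^{-1/2}$ and $\displaystyle\fm=4\pi\int_0^\infty\frac{ds}{\beta_1(1+s^2)+4\beta_2s}$.
\end{prop}
\begin{proof}
Take $u_n$ as in Lemma \ref{abstract}. Then $\cR u_n^3=w_{\psi_n}$, where $\nabla\psi_n$ is bounded in $L^{4/3}$ and $\psi_n\not\to0$ in $L^4$. After translations and dilations, a subsequence of such a sequence has a nonzero weak limit \cite{So}, and we may assume that it converges almost everywhere. These transformations preserve the problem. So there is a solution $\psi\neq0$ of \eqref{dirac} with $4\int G(\psi)=\mathcal S(\cR)^{-2}$. It is bounded and H\"older continuous by \cite[Theorem 1.1]{BF}, hence smooth.

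Write $\nabla G(\psi)=(h_1\psi_1,h_2\psi_2)$, where $h_1=\beta_1|\psi_1|^2+2\beta_2|\psi_2|^2$ and $h_2=2\beta_2|\psi_1|^2+\beta_1|\psi_2|^2$. For $Q=\psi_1\partial\overline{\psi_2}-\overline{\psi_2}\partial\psi_1$, equation \eqref{dirac} gives
\be\label{hopf}
2\bar\partial Q=\sum_j\big(|\psi_j|^2\partial h_j-h_j\partial|\psi_j|^2\big)+2\big(h_1\psi_1\partial\overline{\psi_1}+h_2\overline{\psi_2}\partial\psi_2\big)=0 .
\ee
The sum vanishes because the matrix defining $(h_1,h_2)$ is symmetric, and the last bracket vanishes by \eqref{dirac}. Since $Q\in L^1$, we get $Q=0$. The quotient $\zeta=\psi_2/\overline{\psi_1}$ satisfies
\be\label{zeta}
\bar\partial\zeta=\overline{Q/\psi_1^2},\qquad\partial\zeta=2\psi_1^2\,G(1,\zeta).
\ee
So $\zeta$ is meromorphic and nonconstant on $\{\psi\neq0\}$, and its spherical derivative $2G(\psi)/|\psi|^2$ is bounded. The vector $\phi=(\psi_1,\overline{\psi_2})$ satisfies $|\bar\partial\phi|\leq C|\phi|$, so its zeros are isolated by Carleman's similarity principle \cite[Section 2]{FHS}. Therefore $\zeta$ extends to a meromorphic function on $\C$, which omits at most two values. By \eqref{zeta} and the area formula,
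$$4\int G(\psi)=\int\frac{|\partial\zeta|^2}{G(1,\zeta)}\geq\int_\C\frac{dz}{G(1,z)} .$$
For $\psi=\Psi$ we have $\zeta(X)=X$, and equality holds. So the right side is $\fm$, and $\mathcal S(\cR)^{-2}\geq\fm$. The opposite inequality follows from Lemma \ref{abstract} applied to $W$.
\end{proof}

Let $\dot\Psi=(\frac12+X\cdot\nabla)\Psi$ and $\dot W=w_{\dot\Psi}$. By scale invariance, $\dot W=3\cR(W^2\dot W)$. We call a real function on $\R^2\times\T$ symmetric if it is invariant under the rotation and the reflection acting on both variables. For $w_\eta$ this means
\be\label{symmetric}
\eta(\omega X)=(\eta_1(X),\omega\eta_2(X)),\qquad\eta(\bar X)=\overline{\eta(X)} .
\ee
Thus $W$, $\dot W$ and $U_\eps$ are symmetric. For $\beta_1=2\beta_2$ the nondegeneracy statement below is contained in \cite{Is}.

\begin{lemma}\label{nondegeneracy}
For symmetric $\varphi\in\cX$ and $t\in\R$,
\be\label{coercive}
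\|\varphi\|_\cX+|t|\lesssim\|\varphi-3\cR(W^2\varphi)-t\dot W\|_\cX+|\langle\varphi,W^2\dot W\rangle| .
\ee
Moreover, for all real $\varphi\in\cX$,
\be\label{hessian}
\langle W^2\varphi,\varphi-3\cR(W^2\varphi)\rangle\geq-2\fm^{-1}\langle W^3,\varphi\rangle^2 .
\ee
\end{lemma}
\begin{proof}
Let $f=\varphi-3\cR(W^2\varphi)-t\dot W$ and $G''=D^2G(\Psi)$. Then $\varphi=f+w_\eta$, where $\eta$ satisfies \eqref{symmetric} and $\eta-\cD^{-1}G''\eta-t\dot\Psi=3\cR(W^2f)$. So it suffices to invert
$$(\eta,t)\mapsto\big(\eta-\cD^{-1}G''\eta-t\dot\Psi,\ \langle\eta,G''\dot\Psi\rangle\big)$$
for $\eta\in L^3\cap L^\infty$ satisfying \eqref{symmetric}. This map is Fredholm of index zero, because $|G''|\leq C\langle X\rangle^{-2}$.

Let $(\eta,t)$ be in its kernel. Pairing with $G''\dot\Psi$ gives $t=0$. So $\eta$ is a smooth solution of $\cD\eta=G''\eta$ which tends to zero at infinity, with $\nabla\eta\in L^{4/3}$. The identities \eqref{hopf} and \eqref{zeta} use only the equation and its first derivatives, so they can be linearized at $\Psi$ in the direction $\eta$. The variation of $Q$ is entire and integrable, hence zero. The variation $\dot\zeta=(\eta_2-X\overline{\eta_1})/\Psi_1$ of $\zeta$ is therefore entire. It is $o(|X|^3)$, so it is a polynomial of degree at most two. By \eqref{symmetric}, $\dot\zeta=cX$ with $c\in\R$. The variation of $\zeta$ in the direction $\dot\Psi$ is $X$, so it vanishes in the direction $\eta-c\dot\Psi$. The second identity in \eqref{zeta} now gives $\eta_1=c\dot\Psi_1$, and then $\eta=c\dot\Psi$. Finally $c=0$, because $\langle\dot\Psi,G''\dot\Psi\rangle>0$.

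The functions $\sqrt{\beta_1}\Psi$ and $G''$ depend only on $\beta_2/\beta_1\in[0,1]$, continuously, and the argument applies on this whole interval. Since $1\leq\beta_1\lesssim1$, the inverse has norm $O(1)$. This proves \eqref{coercive}.

By Proposition \ref{sharp}, the functional $\langle u^3,\cR u^3\rangle-\fm^{-1/2}\|u\|_{L^4}^6$ is nonpositive and vanishes at $W$. Inequality \eqref{hessian} says that its second derivative at $W$ is nonpositive.
\end{proof}

\section{Ground states and asymptotics}\label{ground}
The problem is subcritical at small scales. Besides translations, compactness can only be lost by spreading, and this happens at the level of the zero mode.

\begin{prop}\label{compactness}
If $\mathcal S(R)>\fm^{-1/2}$, then \eqref{stat} has a bounded smooth real ground state, and $\int u^4=\mathcal S(R)^{-2}$.
\end{prop}
\begin{proof}
Take $u_n$ as in Lemma \ref{abstract} and let $v_n=Ru_n^3$. Suppose first that $\|v_n\|_{L^\infty}\to0$. Then $f_n=v_n^3$ satisfies $f_n-u_n^3\to0$ in $L^{4/3}$ and $f_n\to0$ in $L^2$. Lemma \ref{kernel} with $(p,q)=(2,4)$ gives
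$$\langle f_n,Rf_n\rangle=\langle\cU_1f_n,\cR\,\cU_1f_n\rangle+o(1)\leq\fm^{-1/2}\|f_n\|_{L^{4/3}}^2+o(1).$$
This implies $\mathcal S(R)\leq\fm^{-1/2}$, a contradiction.

So after translations in $\Lambda$, and along a subsequence, $\|v_n\|_{L^\infty(Y)}\geq c>0$. The $v_n$ are bounded in $W^{2,4/3}_{\rm loc}$, hence a subsequence converges locally uniformly to some $u\neq0$. By Lemma \ref{abstract}, $u=Ru^3$ and $\int u^4=\mathcal S(R)^{-2}$. This function is bounded by Lemma \ref{kernel} and smooth by elliptic regularity.

Let $v\in L^4$ be any nonzero complex solution, and write $|v|^2v=f_1+if_2$. Then $v=R(f_1+if_2)$. By the reverse Minkowski inequality in $L^{2/3}$,
$$\int|v|^4=\sum_j\langle f_j,Rf_j\rangle\leq\mathcal S(R)\sum_j\|f_j\|^2_{L^{4/3}}\leq\mathcal S(R)\Big(\int|v|^4\Big)^{3/2}.$$
Thus $u$ is a ground state.
\end{proof}

\begin{prop}\label{decay}
Every real solution $u\in L^4\cap L^\infty$ of \eqref{quintic} satisfies \eqref{tail}, with $c_u=\int P\,\cU_1(u^3+\gamma u^5)\,dX$. It belongs to $L^2$ if and only if $c_u=0$.
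\end{prop}
\begin{proof}
Here constants may depend on $u$. Let $a_n=\|u\|_{L^\infty(\Omega_n)}$ and $k_n=\langle n\rangle^{-1}$. By Lemma \ref{kernel}, $a\in\ell^4$ and $a\leq Ck*a^3$. For large $n_0$ the positive operator $\mathcal Tb=Ck*(\mathbf 1_{|n|>n_0}a^2b)$ has norm at most $\frac12$ on $\ell^4$ and on $\ell^3$, by the H\"older and Hardy--Littlewood--Sobolev inequalities. Iterating $a\leq C'k+\mathcal Ta$ gives $a\leq C'\sum_j\mathcal T^jk\in\ell^3$.

Let $M(r)=\sup_{|n|\geq r}a_n$. Splitting the convolution $k*a^3$ at radius $r/2$, we get
$$M(r)\leq Cr^{-1}\|a\|_{\ell^3}^3+C\|k\|_{\ell^3}\|\mathbf 1_{|n|\geq r/2}\,a^2\|_{\ell^{3/2}}M(r/2)=Cr^{-1}+o(1)M(r/2).$$
Hence $M(r)\leq C/r$, and $f=u^3+\gamma u^5$ is bounded by $C\langle x\rangle^{-3}$. By \eqref{kernelbound}, $\cU_1u=\Gamma*P\,\cU_1f$ up to an error $C\langle X\rangle^{-2}$. Since $\int|\Gamma(X-X')-\Gamma(X)|\langle X'\rangle^{-3}dX'\leq C|X|^{-2}\log|X|$ for large $X$, we obtain \eqref{tail}. The last claim follows because the mean square of $w_{\Gamma(n)c_u}$ on $\Omega_n$ is $|c_u|^2/(2\pi|n|)^2$.
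\end{proof}

\section{Approximation by zero modes}\label{reduction}
In this section a prime denotes $\eps\partial_\eps$. We write $U=U_\eps$ and $Z=U'=\sqrt\eps\,\dot W(\eps x,x)$, and we define
$$q(\eps)=\langle U^3,RU^3\rangle .$$

\begin{lemma}\label{first}
We have $\int U^4=\fm+O(\eps^3)$ and $\int U^3Z=O(\eps^3)$. Moreover,
$$q=\fm+\fa\eps+O_V(\eps^2),\qquad q'=\fa\eps+O_V(\eps^2).$$
\end{lemma}
\begin{proof}
The first two claims follow from \eqref{poisson}, since $\int\!\fint W^3\dot W=0$. Next insert \eqref{expansion} in \eqref{poisson}, with $F=E=W^3$. The leading term is $\langle W^3,\cR W^3\rangle=\fm$. Since $\cD(\xi)^{-1}P\hat F=\hat W$, we have $\Theta(\xi)\hat F=\hat N$. Also $\int|PF|^2=\int|\cD\Psi|^2=\int|\nabla\Psi|^2$. So the coefficient of $\eps$ is $\fa$. In the same way $q'=6\langle U^3,R(U^2Z)\rangle$ has an expansion $q_0+q_1\eps+O_V(\eps^2)$. Integrating it from $\eps$ to $2\eps$ and comparing with the expansion of $q$, we find $q_0=0$ and $q_1=\fa$.
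\end{proof}

We now perform a Lyapunov--Schmidt reduction. The coupling $\gamma$ ranges over a bounded interval, on which the constants may depend.

\begin{prop}\label{LS}
There are $\eps_1,r_1\gtrsim1$ such that for $0<\eps\leq\eps_1$ there is exactly one pair $(\phi,t)$, with $\phi$ symmetric and $\|\phi\|_\eps+|t|\leq r_1$, for which $u=U+\phi$ satisfies
\be\label{auxiliary}
u-R(u^3+\gamma u^5)=tZ,\qquad\langle\phi,U^2Z\rangle=0 .
\ee
It is a $C^1$ function of $(\eps,\gamma)$, and $\|\phi\|_\eps+\|\phi'\|_\eps+|t|\lesssim\eps^{3/4}$. Moreover,
\be\label{multiplier}
3t\int U^2Z^2=-\eps\Big(\frac\fa2+\frac{\gamma\fb}6\Big)+O_V(\eps^{3/2}).
\ee
If $t=0$, then $u$ is a smooth solution of \eqref{quintic} with $c_u\neq0$.
\end{prop}
\begin{proof}
Let $\cL\phi=\phi-3R(U^2\phi)$. In $\cX$ we have $U^\sharp=W+O(\eps)$ and $Z^\sharp=\dot W+O(\eps)$, and $\|Z'\|_\eps\lesssim1$. So \eqref{trilinear} gives
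\be\label{residual}
\|U-RU^3\|_\eps+\|\cL Z\|_\eps\lesssim\eps^{3/4},\qquad\|(\cL\phi)^\sharp-\phi^\sharp+3\cR(W^2\phi^\sharp)\|_\cX\lesssim\eps^{3/4}\|\phi\|_\eps .
\ee
If $\phi$ is symmetric, so is $\phi^\sharp$. For $\eps\leq\eps_1$, \eqref{coercive} and \eqref{residual} yield
\be\label{linear}
\|\phi\|_\eps+|t|\lesssim\|\cL\phi-tZ\|_\eps+|\langle\phi,U^2Z\rangle| .
\ee
The operator $1-\cL$ is compact on $L^3\cap L^\infty$, by \eqref{kernelbound} and elliptic regularity. Hence $(\phi,t)\mapsto(\cL\phi-tZ,\langle\phi,U^2Z\rangle)$ is invertible on symmetric functions. The quintic term is of order $\eps$, because $\|u^3\|_\eps\leq\eps\|u\|_\eps^3$. The contraction principle and the implicit function theorem now give $(\phi,t)$, with $\|\phi\|_\eps+|t|\lesssim\eps^{3/4}$. Differentiating \eqref{auxiliary}, we find
$$\|\cL\phi'-t'Z\|_\eps+|\langle\phi',U^2Z\rangle|\lesssim\eps^{3/4}(1+\|\phi'\|_\eps),$$
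and \eqref{linear} bounds $\phi'$.

The first equation in \eqref{auxiliary} reads
\be\label{expanded}
tZ=U-RU^3-\gamma RU^5+\cL\phi+O(\eps^{3/2}).
\ee
Pair it with $3U^2Z$. By \eqref{residual}, $\langle\cL\phi,U^2Z\rangle=\langle U^2\phi,\cL Z\rangle=O(\eps^{3/2})$. Also $\langle RU^3,3U^2Z\rangle=\frac12q'$, and
$$\langle RU^5,3U^2Z\rangle=\int U^5Z+O(\eps^{7/4})=\frac{\fb\eps}6+O(\eps^{7/4}).$$
With Lemma \ref{first} this proves \eqref{multiplier}.

If $t=0$, then $u$ solves \eqref{quintic} and is smooth. Since $u^\sharp=W+O(\eps^{3/4})$ in $L^3\cap L^\infty$,
$$\sqrt\eps\,c_u=\int P\big((u^\sharp)^3+\gamma\eps(u^\sharp)^5\big)dX=\int\cD\Psi+O(\eps^{3/4})=\big(2\pi\sqrt{2/\beta_1},\,0\big)+O(\eps^{3/4}).$$
This is nonzero if $\eps_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $\fa>0$, Lemma \ref{first} gives $\mathcal S(R)\geq q\,(\int U^4)^{-3/2}>\fm^{-1/2}$ for small $\eps$. So (i) follows from Propositions \ref{compactness} and \ref{decay}.

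By \eqref{multiplier}, $t$ takes opposite signs at $\gamma=\gamma_*\pm C\sqrt\eps$ if $C$ is large. Hence it vanishes in between, and (ii) follows from Propositions \ref{LS} and \ref{decay}.

For (iii), let $W_\theta=e^{\theta/2}W(e^\theta X,y)$, and define $\dot W_\theta$ in the same way. At $\eps=e^\theta\eps_n$, the quantity $\langle u_n-U_\eps,U_\eps^2Z_\eps\rangle$ converges to $\langle W-W_\theta,W_\theta^2\dot W_\theta\rangle$ as $n\to\infty$. This limit vanishes at $\theta=0$, with derivative $-\int\!\fint W^2\dot W^2<0$. So, after multiplying $\eps_n$ by a factor $1+o(1)$, we may assume that $\langle u_n-U_{\eps_n},U_{\eps_n}^2Z_{\eps_n}\rangle=0$. By Lemma \ref{kernel}, the pair $(u_n-U_{\eps_n},0)$ solves \eqref{auxiliary}. By uniqueness it is the pair of Proposition \ref{LS}, and \eqref{multiplier} gives $\gamma_n\to\gamma_*$.
\end{proof}

For the cubic equation there is no parameter left to adjust, and we must go to second order in $\eps$. We do not compute the contribution of $\phi$ at that order. We only use that it has a favourable sign, because $\Psi$ has the least action.

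\begin{prop}\label{criterion}
There is $C\lesssim1$ with the following property. Let $\gamma=0$ and $\fa<0$, and suppose that for some $\eps_0\leq C^{-1}$,
\be\label{condition}
C\eps_0^{9/4}\leq q(\eps_0)-\fm\leq C^{-1}.
\ee
Then $t(\eps)=0$ for some $\eps\in(0,\eps_0)$.
\end{prop}
\begin{proof}
Consider the dual action and its restriction to the curve of Proposition \ref{LS},
$$I(u)=\frac34\int u^4-\frac12\langle u^3,Ru^3\rangle,\qquad j(\eps)=I(U+\phi).$$
For $u=U+\phi$, \eqref{auxiliary} gives $dI(u)[\eta]=3t\langle u^2Z,\eta\rangle$. Hence
$$j'=3t\langle u^2Z,Z+\phi'\rangle=3t\Big(\int\!\!\fint W^2\dot W^2+O(\eps^{3/4})\Big),$$
and $t$ vanishes at every critical point of $j$ in $(0,C^{-1})$.

We expand $I(U)$ around $u$. By the orthogonality condition, $dI(u)[\phi]=O(\eps^{9/4})$. Also
$$d^2I(u)[\phi,\phi]=6t\langle u\phi^2,Z\rangle+3\langle u^2\phi,\phi-3R(u^2\phi)\rangle=3\langle U^2\phi,\cL\phi\rangle+O(\eps^{9/4}).$$
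The remainder is $O(\|\phi\|_\eps^3)$, and $I(U)=\frac14\fm-\frac12(q-\fm)+O(\eps^3)$. Therefore
\be\label{j}
j=\frac\fm4-\frac12(q-\fm)-\frac32\langle U^2\phi,\cL\phi\rangle+O(\eps^{9/4}).
\ee
In particular $j=\frac14\fm-\frac12\fa\eps+O_V(\eps^{3/2})$. So $j$ tends to $\fm/4$ from above as $\eps\to0$.

Next, pair \eqref{expanded} with $U^3$. By \eqref{residual}, $\langle\cL\phi,U^3\rangle=-2\langle\phi,U^3\rangle+O(\eps^{3/2})$. Hence $2\langle\phi,U^3\rangle=\fm-q+O(\eps^{3/2})$. Applying \eqref{hessian} to $\phi^\sharp$ and using \eqref{residual} again, we obtain
$$\langle U^2\phi,\cL\phi\rangle\geq-O\big((q-\fm)^2+\eps^{9/4}\big).$$
Now \eqref{condition} and \eqref{j} give $j(\eps_0)<\fm/4$. Thus $j$ attains its maximum over $(0,\eps_0]$ at an interior point.
\end{proof}

\section{The strong binding case}\label{deep}
In this section $\lambda$ is large, and the constants in $\lesssim$ and $O(\cdot)$ are bounded by a fixed power of $\lambda$. We shall show that $A\leq\lambda^C$, so the estimates of the previous sections hold with this convention. The convergence of the lowest bands of $V_\lambda^+$ to those of the nearest neighbour model is due to Fefferman, Lee-Thorp and Weinstein \cite{FLW}. We need the next order, and the narrow wells allow a short direct argument.

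Let $p>0$ be the normalized ground state of $-\Delta+\lambda^2V_0$, with energy $-\alpha^2$, and let $p_n=p(\cdot-n)$. By the harmonic approximation \cite{Si}, $\alpha/\lambda$ has a positive limit and the rest of the spectrum lies above $-\alpha^2+c\lambda$. We have $2\pi p=K_0(\alpha|\cdot|)*(\lambda^2|V_0|p)$, where $K_0$ is the modified Bessel function. This gives $p(x)\lesssim e^{-\alpha(|x|-0.01)}$. Moreover $\int\lambda^2|V_0|p\geq\alpha^2/\|p\|_{L^\infty}\gtrsim1$. Using the convolution formula once more, we see that the hopping coefficients $\rho(l)=\lambda^2\int|V_0|\,p\,p_l$ satisfy
$$e^{-\alpha(l+0.02)}\lesssim\rho(l)\lesssim e^{-\alpha(l-0.02)},\qquad l\geq1 .$$
Put $\rho=\rho(1)$ and define
\be\label{parameters}
\begin{aligned}
&\text{for }V_\lambda^+:&&\tau=\rho(\sqrt3)/\rho,&&\delta=e^{-0.9\alpha},&&\eta=e^{-0.98\alpha};\\
&\text{for }V_\lambda^-:&&\tau=-e^{-0.2\alpha},&&\delta=e^{-0.4\alpha},&&\eta=e^{-0.78\alpha},\qquad s_\lambda=\frac{\rho}{|\tau|\int|V_0|p^2}.
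\end{aligned}
\ee
In the first case $e^{-0.78\alpha}\leq\tau\leq e^{-0.69\alpha}$. In both cases
$$\tau^2\leq\delta\leq e^{-\alpha/10}|\tau|,\qquad\rho\lesssim\eta\leq\delta,\qquad\eta^2\leq\rho\delta .$$

Let $\mathbf S$ be the set of wells, namely $\bH$ or $\bH\cup\mathbf C$. For $3\Lambda$-periodic sequences $c$ on $\mathbf S$ define
$$J(k)c\,(y)=\sum_{n\in\mathbf S}c_ne^{-ik\cdot(y-n)}p_n(y).$$
The adjoint $J^*$ is taken for the counting measure on $\mathbf S/3\Lambda$ and Lebesgue measure on $\Omega$. Let $(\bA(k)c)_n=\sum e^{ik\cdot(m-n)}c_m$, summed over the three neighbours $m\in\bH$ of $n\in\bH$. Let $b(k)$ be the analogous coupling from $\mathbf C$ to $\bH$. These matrices commute with the translations in $\Lambda$, so they split into blocks indexed by $\ell\in(3\Lambda)^*/\Lambda^*$. The block $\ell$ consists of the sequences equal to $e^{i\ell\cdot n}$ times a constant on each sublattice. There
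$$\bA(k)=\begin{pmatrix}0&g\\\bar g&0\end{pmatrix},\qquad b(k)=\begin{pmatrix}\bar g\\g\end{pmatrix},\qquad g=g(\ell+k),\quad g(k)=\sum_{j=0}^2e^{ik\cdot\omega^j}.$$
The function $g$ vanishes only on $\pm K+\Lambda^*$. Identifying $k$ with a complex number, we have
\be\label{g}
g(K+k)=\frac{3i}2\bar k\Big(1+\frac{ik^2}{4\bar k}-\frac{|k|^2}8+O(|k|^3)\Big),\qquad g(k)=3+O(|k|^2).
\ee
So in the block $K$, to first order, $\bA(k)$ is $\frac32$ times the symbol of $\cD$ on $\C^2$.

We say that an operator-valued function $m_0$ on $\operatorname{supp}\chi\setminus\{0\}$ has \emph{order zero and size $\delta$} if $\|\nabla^lm_0\|\lesssim\delta|k|^{-l}$ for $l\leq3$. For operators on $\T$ the norm is that of \eqref{size}. We write $\Sigma(\delta)$ for any sum $m_{-1}+m_0$, where $m_0$ is of this kind, $m_{-1}$ is homogeneous of degree $-1$, and $\|\nabla^lm_{-1}\|\lesssim\delta|k|^{-1-l}$ for $l\leq3$. This class is stable under multiplication by smooth functions with derivatives $O(1)$. We extend $\bA^{-1}\in\Sigma(1)$ by zero on $\mathbf C$. Finally we put
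$$\bB=1\quad\text{for }V_\lambda^+,\qquad\bB=\mathbf b\mathbf b^*,\quad\mathbf b=\begin{pmatrix}\bA^{-1}b\\-1\end{pmatrix}\quad\text{for }V_\lambda^- .$$
In each block $\bA^{-1}b=(g/\bar g,\bar g/g)$. Hence $\bB\geq0$ has order zero and size $1$.

\begin{prop}\label{tight}
The potentials $V_\lambda^\pm$ are honeycomb semimetals, and $A\leq\lambda^C$. With $\epsilon_1=1$ and $\epsilon_2=-\sigma$,
\be\label{bloch}
\Phi_j=\epsilon_j|Y|^{1/2}\sum_{n\in\bH_j}e^{iK\cdot n}p_n+O(\delta)\quad\text{in }L^\infty,
\ee
\be\label{resolvent}
L(k)^{-1}=\frac{3\sigma}2J(k)\big(-\bA(k)^{-1}+\tau\bB(k)\big)J(k)^*+\Sigma(\delta).
\ee
\end{prop}
\begin{proof}
We apply \eqref{schur} to $\mathsf H=H(k)-z$, where $H(k)=e^{-ik\cdot x}He^{ik\cdot x}$ acts on $\T$ and $z$ is real with $|z+\alpha^2|\leq\eta$.

Use the IMS localization formula, with fixed cutoffs equal to $1$ on the discs of radius $1/3$ around the wells and supported in the discs of radius $1/2$. If $u\perp\operatorname{ran}J$, the piece of $e^{ik\cdot x}u$ near the well $n$ is orthogonal to $p_n$ up to an exponentially small error. It therefore sees the atomic gap $c\lambda$, while the remaining piece sees the gap $\alpha^2$. The localization error is bounded independently of $\lambda$, so $\mathsf H\geq1$ on $(\operatorname{ran}J)^\perp$. By elliptic regularity, $\cE$ and its derivatives in $k$ are $O(1)$ from $L^{4/3}$ to $W^{2,4/3}$.

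The following estimates also hold for each derivative in $k$. We have
$$(H+\alpha^2)p_m=\big(V-\lambda^2V_0(\cdot-m)\big)p_m .$$
The decay of $p$ and the bound $s_\lambda\lesssim\eta$ give $r=O(\eta)$ and $J^*J=1+O(\eta)$. In $\langle p_n,(H+\alpha^2)p_m\rangle$, the well at $n\neq m$ contributes $-\rho(|n-m|)+O(\eta^2)$. For $n=m\in\mathbf C$ the extra depth contributes $-\rho/|\tau|$. All other contributions are $O(\eta^2)$. The sum of the $\rho(l)$ over distances $l\geq2$ is $O(\eta^2)$, and for $V_\lambda^-$ so is $\rho(\sqrt3)$. The second neighbour matrix of $\bH$ is $\bA^2-3$. Therefore
$$h(k,z)=z_0-z-\rho\,\bM(k)+O(\eta^2),$$
where
$$\begin{aligned}
z_0&=-\alpha^2+3\rho\tau,&\bM&=\bA+\tau\bA^2&&\text{for }V^+_\lambda,\\
z_0&=-\alpha^2,&\bM&=\begin{pmatrix}\bA&b\\b^*&|\tau|^{-1}\end{pmatrix}&&\text{for }V^-_\lambda .
\end{aligned}$$
In the first case $\bM^{-1}=\bA^{-1}-\tau(1+\tau\bA)^{-1}$. In the second, $\bM^{-1}=\bA^{-1}+(|\tau|^{-1}-b^*\bA^{-1}b)^{-1}\mathbf b\mathbf b^*$. So in both cases $\bM^{-1}-\bA^{-1}+\tau\bB$ has order zero and size $\tau^2$.

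The kernel $\mathbf N$ of $\bM(0)$ is spanned by the four sequences $e^{\pm iK\cdot n}\mathbf 1_{\bH_j}$. Each of them is, up to a factor, the only joint eigenvector of the translations and the rotation with its eigenvalues. They are exchanged, up to phases, by $x\mapsto1-x$ and complex conjugation. The matrix $h(0,z)$ commutes with all these symmetries, so it acts on $\mathbf N$ as a real scalar $z_0-z+O(\eta^2)$. By continuity this scalar vanishes at some $z=\mu_*=z_0+O(\eta^2)$. For this value of $z$,
$$h=-\rho(\bM+e),\qquad e=e^*=O(\delta),\qquad e(0)\mathbf N=0 .$$
In particular $\ker h(0)=\mathbf N$.

Write $\bM^{-1}=m_{-1}+m_0$ as in the definition of $\Sigma(1)$, and $e=e(0)+e_1+O(\delta|k|^2)$ with $e_1$ linear. The part $m_{-1}$ acts only on $\mathbf N$, so $e(0)m_{-1}=m_{-1}e(0)=0$. Hence $e\bM^{-1}$ has order zero and size $\delta$, and the Neumann series for $(\bM+e)^{-1}$ converges for $k\neq0$. Its only terms which are not of order zero are the $m_{-1}(-e_1m_{-1})^l$, which are homogeneous of degree $-1$. So $(\bM+e)^{-1}=\bM^{-1}+\Sigma(\delta)$, and \eqref{schur} gives
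\be\label{resolventH}
\rho\,(H(k)-\mu_*)^{-1}=J(-\bA^{-1}+\tau\bB)J^*+\Sigma(\delta).
\ee

It also gives $\ker(H(0)-\mu_*)=(J-\cE r)\mathbf N$. The map $J-\cE r$ at $k=0$ commutes with the symmetries. This proves (S1), the symmetry properties in (S2), and \eqref{bloch} up to the choice of $\epsilon_2$. By \eqref{projections} and \eqref{schur}, the compression of $(H(k)-\mu_*)^{-1}$ to this kernel is $(\nu\cD(k)+O_V(|k|^2))^{-1}$. Comparing with \eqref{resolventH} and \eqref{g} as $k\to0$, we find $\nu=-\frac32\epsilon_2\rho(1+O(\delta))$. So $\nu\neq0$, $\epsilon_2=-\sigma$, and \eqref{resolvent} holds. Finally $L(k)^{-1}\in\Sigma(1)$, and its homogeneous part is $\cD(k)^{-1}P$ by \eqref{expansion}. Hence $A\leq\lambda^C$.
\end{proof}

Let $\vartheta(k)=\int e^{ik\cdot y}p^4\,dy$ and $\vartheta_0=\vartheta(0)$, so that $c\leq\vartheta_0\lesssim1$. Since $p$ is radial and exponentially small outside the disc of radius $1/50$,
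\be\label{theta}
\vartheta(k)^2=\vartheta_0^2\big(1-d|k|^2+O(|k|^4)\big),\qquad0\leq d\leq\tfrac1{100}.
\ee
From \eqref{bloch} and Proposition \ref{sharp} we get
\be\label{betas}
\beta_1=\frac32|Y|\vartheta_0+O(\delta),\qquad\beta_2=O(\delta),\qquad\fm=\frac{2\pi^2}{\beta_1}\big(1+O(\delta)\big)=\frac{8\pi^2}{9\sqrt3\,\vartheta_0}\big(1+O(\delta)\big).
\ee

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take
$$f=p^3-\sigma3^{-3/4}\sum_{j=0}^2p_{\omega^j}^3,\qquad\int|f|^{4/3}=2\vartheta_0+o(1).$$
We have $J(k)^*\tilde f(k)=\vartheta_0\,c(k)+O(\delta)$, where $c(k)=(1-\sigma3^{-3/4}\bA(k))\mathbf 1_{3\Lambda}$. The matrices $\bA$ and $\bA^{-1}$ exchange the two sublattices. Hence $-\sigma\langle c(k),\bA(k)^{-1}c(k)\rangle=2\cdot3^{-3/4}$ for every $k\neq0$. By \eqref{R} and \eqref{resolvent}, $\langle f,Rf\rangle=3^{1/4}\vartheta_0^2+O(|\tau|)$. With \eqref{betas} we conclude that
$$\mathcal S(R)^2\geq(1+o(1))\frac{\sqrt3\,\vartheta_0}8=(1+o(1))\frac{\pi^2}{9\,\fm}.$$
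As $\pi>3$, Propositions \ref{compactness} and \ref{decay} apply.
\end{proof}

\begin{lemma}\label{second}
For $0<\eps\leq|\tau|^{1/2}$,
$$q(\eps)=\fm+\sigma\tau\,b_1(\eps)\,\eps+b_2\,\eps^2+O(\delta\eps+\eps^3),$$
where $b_1(\eps)$ and $b_2$ lie between $\lambda^{-C}$ and $\lambda^C$. In particular $\fa$ has the sign of $\sigma\tau$.
\end{lemma}
\begin{proof}
For $n\in\bH_j$ let $c_n(X)=\epsilon_j(2|Y|)^{3/2}\big(\Re(\Psi_j(X)e^{iK\cdot n})\big)^3$, and let $c_n=0$ on $\mathbf C$. By \eqref{bloch}, $W^3-\sum c_np_n^3$ is $\delta$ times a profile. Moreover $J(k)^*\sum\hat c_np_n^3=(\vartheta(k)+O(\delta))\hat c$, with an error which is smooth in $k$.

Insert this and \eqref{resolvent} in \eqref{poisson}. Every error term has the form $\eps\int\chi(\eps\xi)\langle\hat F,m(\eps\xi)\hat E\rangle\,d\xi$, where $F$ and $E$ are profiles and $m\in\Sigma(\delta)$. By homogeneity, such a term is a constant independent of $\eps$ plus $O(\delta\eps)$. Writing ``const'' for such constants, we obtain
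\be\label{discrete}
q(\eps)=\text{const}+\frac{3\sigma\eps}{2|\Omega|}\int(\chi\vartheta^2)(\eps\xi)\,\big\langle\hat c,\big(-\bA(\eps\xi)^{-1}+\tau\bB(\eps\xi)\big)\hat c\big\rangle\frac{d\xi}{(2\pi)^2}+O(\delta\eps+\eps^3).
\ee
Since $e^{3iK\cdot n}=1$ on $\bH$, the sequence $c$ has components only in the blocks $\pm K$ and $0$:
$$c_n=\epsilon_j(2|Y|)^{3/2}\Big(\frac34\Re\big(|\Psi_j|^2\Psi_je^{iK\cdot n}\big)+\frac14\Re\Psi_j^3\Big),\qquad n\in\bH_j .$$

The term containing $\bB$ defines $b_1(\eps)$, which is $O(1)$. Since $\bB\geq0$, we may bound it from below by keeping only the block $0$, where $\bB$ is smooth. The function $\Re\Psi_1^3$ is radial, and $\Re\Psi_2^3$ has angular modes $\pm3$, so they are orthogonal. The diagonal entries of $\bB(0)$ in this block equal $1$. Hence
$$b_1(\eps)\geq\frac34|Y|^2\vartheta_0^2\int\big((\Re\Psi_1^3)^2+(\Re\Psi_2^3)^2\big)-O(\eps)\gtrsim1 .$$

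We turn to the term containing $\bA^{-1}$. This matrix is off-diagonal, so the factors $-\sigma$ and $\epsilon_2$ cancel. We may drop $\chi$ after each Taylor expansion. In the block $0$ we have $1/g=\frac13+O(|k|^2)$. By the same orthogonality, this block contributes $O(\eps^3)$.

The blocks $K$ and $-K$ contribute equally, by complex conjugation. By \eqref{betas}, we may replace $(|\Psi_j|^2\Psi_j)_j$ with $\beta_1^{-1}\cD\Psi$, up to errors of the kind already considered. From \eqref{g},
$$\frac1{g(K+k)}=\frac2{3i\bar k}\Big(1+\frac{|k|^2}8-\frac{ik^2}{4\bar k}-\frac{k^4}{16\bar k^2}+O(|k|^3)\Big).$$
The first component of $\widehat{\cD\Psi}$ is radial, and the second is $\xi$ times a radial function. So the terms $k^2/\bar k$ and $k^4/\bar k^2$, which have angular modes $3$ and $6$, disappear on integration over the angle. Using \eqref{theta} and $|\Omega|=9|Y|$, we find that the two blocks contribute
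$$\frac{9|Y|^2\vartheta_0^2}{4\beta_1^2}\Big(\langle\Psi,\cD\Psi\rangle+\Big(\frac18-d\Big)\eps^2\sum_{j=1}^2\langle\partial_{X_j}\Psi,\cD\partial_{X_j}\Psi\rangle\Big)+O(\eps^3).$$
The prefactor is $1+O(\delta)$ by \eqref{betas}. Differentiating \eqref{dirac} gives $\cD\partial_{X_j}\Psi=G''\partial_{X_j}\Psi$. So the sum over $j$ equals $3\int\!\fint W^2|\nabla_XW|^2$, which is comparable to $1/\beta_1$. This gives the bounds on $b_2$.

The constant terms add up to $\lim_{\eps\to0}q(\eps)=\fm$. The last claim follows from Lemma \ref{first}, since $\delta\leq e^{-\alpha/10}|\tau|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
In both cases of the statement $\sigma\tau<0$. So $\fa<0$ by Lemma \ref{second}. At $\eps_0=|\tau|^{1/2}$ the same lemma gives
$$q(\eps_0)-\fm=b_2\eps_0^2+O(\eps_0^3).$$
The number $\eps_0$ is exponentially small in $\lambda$, while $b_2^{\pm1}$ and the constant in Proposition \ref{criterion} are at most powers of $\lambda$. Hence \eqref{condition} holds, and $t(\eps)=0$ for some $0<\eps<\eps_0$. By Proposition \ref{LS}, $u=U_\eps+\phi$ is a smooth symmetric solution of \eqref{stat} with $c_u\neq0$. Since $\|U_\eps\|_\eps\gtrsim1$, we have
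$$\|\phi\|_\eps\leq\lambda^C\eps^{3/4}\leq\sqrt\eps\,\|U_\eps\|_\eps .$$
Proposition \ref{decay} gives \eqref{tail} and the integrability properties.
\end{proof}

\end{document}
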